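\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\sgn}{sgn}
\title{Slow points of Weierstrass series in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the incremental quotients of $\sum b^{-n}\phi(b^nx)$ are bounded on a set of full Hausdorff dimension in $\R^d$ for every $b>1$ and every almost periodic $\phi$ with Dini continuous gradient. We find the exact asymptotics of the dimension of the set where the bound is $R$, and we show that the Dini condition cannot be weakened. For H\"older gradients we also allow arbitrary bounded coefficients, and answer a question of Donaire, Llorente and Nicolau on coefficients tending to zero.
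\end{abstract}

\section{Introduction and main results}

In 1916 Hardy \cite{Ha} proved that $\sum b^{-n}\cos(2\pi b^nx)$ has a finite derivative at no point, whatever the value of $b>1$. This borderline member of the Weierstrass family misses differentiability only narrowly, since its incremental quotients stay bounded at many points. Our purpose is to measure the set of such points when the cosine is replaced by a function of several variables.

For $f:\R^d\to\R$ and a unit vector $e$, put
$$
\Lip f(x)=\limsup_{h\to0}\frac{|f(x+h)-f(x)|}{|h|},\qquad
\Lip_ef(x)=\limsup_{t\to0}\frac{|f(x+te)-f(x)|}{|t|}.
$$
Let $\D(f)=\{\Lip f<\infty\}$ be the set of \emph{slow points} of $f$, and $\D_0(f)$ its set of points of differentiability. A bounded continuous $f$ belongs to the \textbf{Zygmund class} $\Lambda_*$ if $f(x+h)+f(x-h)-2f(x)=O(|h|)$ uniformly in $x$. It belongs to the \textbf{small Zygmund class} $\lambda_*$ if this holds with $o(|h|)$ as $h\to0$. We write $\Dim$ for Hausdorff dimension. The first part of the next result is due to Makarov \cite{Ma}, the second to Donaire, Llorente and Nicolau \cite{DLN1}.

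\begin{thmA}
If $d=1$, then $\Dim\D(f)=1$ for $f\in\Lambda_*$ and $\Dim\D_0(f)=1$ for $f\in\lambda_*$. If $d\ge2$, there is $f\in\lambda_*$ for which $\Dim\D(f)$ is only $1$.
\end{thmA}

Full dimension in several variables therefore requires some structure. In \cite{DLN2} the same authors considered the series
\begin{equation}\label{W}
f_{b,\phi}(x)=\sum_{n=0}^\infty b^{-n}\phi(b^nx),\qquad b>1,
\end{equation}
under a nondegeneracy assumption, \emph{condition $\mathcal H$}: along every line through the origin, $\phi$ either has nonzero derivative at $0$, or is nonconstant with a global extremum at $0$.

\begin{thmB}[{\cite[Theorem 3]{DLN2}}]
Suppose that $\phi\in C^{2,\alpha}(\R^d)$ is $\Z^d$-periodic and satisfies condition $\mathcal H$. Then $f=f_{b,\phi}$ is a nowhere differentiable Zygmund function, $\Lip_ef=\infty$ almost everywhere for each $e$, and $\Dim(\D(f)\cap Q)=d$ for every cube $Q$.
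\end{thmB}

Condition $\mathcal H$ is used there to prove that the gradient of the Poisson extension is weakly quasiregular. The resulting lower bound for the dimension of $\{\Lip f\le R\}$ is $d-C/R$.

Our first theorem dispenses with condition $\mathcal H$, relaxes smoothness and periodicity, and replaces that bound by an asymptotic formula. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We call $\nabla\phi$ \emph{Dini continuous} if $|\nabla\phi(x)-\nabla\phi(y)|\le\omega(|x-y|)$ for a modulus with $\int_0^1\omega(t)\,dt/t<\infty$. An \emph{almost periodic} function is a uniform limit of trigonometric polynomials with arbitrary frequencies in $\R^d$, and $\M$ denotes its mean value.

\begin{thm}\label{T1}
Let $b>1$, let $\phi:\R^d\to\R$ be almost periodic with Dini continuous gradient, and let $f=f_{b,\phi}$. Then $f\in\Lambda_*$ and $\Dim(\D(f)\cap Q)=d$ for every cube $Q$. More precisely, the matrix
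$$
\Sigma=\lim_{k\to\infty}\frac1k\,\M(S_kS_k^T),\qquad S_k(x)=\sum_{n<k}\nabla\phi(b^nx),
$$
exists, and the following statements hold.
\begin{enumerate}
\item If $\Sigma=0$ then $f$ is of class $C^1$. Otherwise $f$ is nowhere differentiable.
\item If $\Sigma e=0$ then $\partial_ef$ exists everywhere and is bounded and uniformly continuous. Otherwise $\Lip_ef=\infty$ almost everywhere.
\item Suppose $\Sigma\ne0$, and let $\lambda$ be the first Dirichlet eigenvalue of $-\frac12\operatorname{tr}(\Sigma\nabla^2)$ in the unit ball of the range of $\Sigma$. Then for every cube $Q$,
$$
\Dim\{x\in Q:\Lip f(x)\le R\}=d-\frac{\lambda+o(1)}{R^2\log b}\qquad(R\to\infty).
$$
\end{enumerate}
\end{thm}

For Hardy's function, $\Sigma=2\pi^2$ and $\lambda=\pi^4/4$. Condition $\mathcal H$ forces $\Sigma$ to be invertible (see Section 9), so Theorem \ref{T1} contains Theorem B.

The smoothness assumption is optimal. Below it, slow points can disappear altogether.

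\begin{thm}\label{T2}
Let $\omega$ be any modulus with $\int_0^1\omega(t)\,dt/t=\infty$. There is a $1$-periodic function $\phi\in C^1(\R)$ with $|\phi'(x)-\phi'(y)|\le\omega(|x-y|)$ such that $\D(f_{4,\phi})=\emptyset$.
\end{thm}

The function $\phi(x_1)$ gives the same conclusion in $\R^d$.

In \cite[Section 9]{DLN2} the case of $\sum\varepsilon_nb^{-n}\phi(b^nx)$ with $\varepsilon_n\to0$ is left open. The next theorem settles it with no condition on the coefficients.

\begin{thm}\label{T3}
Let $b>1$ and $0<\alpha<1$. Let $(\phi_n)$ be a bounded sequence in a finite-dimensional space of almost periodic functions on $\R^d$ with $\alpha$-H\"older gradient, and let
\begin{equation}\label{Wn}
f(x)=\sum_{n=0}^\infty b^{-n}\phi_n(b^nx).
\end{equation}
\begin{enumerate}
\item Then $f\in\Lambda_*$ and $\Dim(\D(f)\cap Q)=d$ for every cube $Q$.
\item If $\phi_n\to0$, then $f\in\lambda_*$ and $\Dim(\D_0(f)\cap Q)=d$ for every cube $Q$.
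\end{enumerate}
\end{thm}

Several of these statements have predecessors in one variable. Heurteaux \cite{He} proved the dichotomy in part 1 of Theorem \ref{T1} for almost periodic $\phi\in C^{1,\alpha}(\R)$. De Lima and Smania \cite{LS} characterized its two cases by a variance, for expanding circle maps. For Takagi's function, Abbott, Anderson and Pitt \cite{AAP} found the exact dimension $1+\log_2\cos\frac{\pi}{2(K+1)}$ of the set where the dyadic slopes are bounded by $K$ (see also \cite{AK}). This is the model for part 3. Fan \cite{Fa} studied the differentiability of $\sum\varepsilon_n3^{-n}\phi(3^nx)$ on the circle, and Fan and Schmeling \cite{FS} the dimension of sets where Birkhoff sums grow slowly.

We work with dyadic martingales, as Makarov did, and not with harmonic extensions. The Dirichlet eigenvalue enters as it does in small deviation estimates for random walks \cite{Mo}, and Lemmas \ref{ker} and \ref{div} are Fourier versions of Liv\v sic's cohomological argument \cite{Li}. The main difficulty in Theorem \ref{T3} is that the directions in which $f$ oscillates change with the scale. We reduce to finitely many fixed directions by an algebraic argument. We then control them simultaneously by a balancing rule that looks ahead at the coefficients, in the spirit of B\'ar\'any and Grinberg \cite{BG}.

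Section 2 introduces the martingale, and Section 3 computes its covariance. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5. Sections 6 and 7 contain the algebraic reduction and the balancing rule, which are combined in Section 8 to prove Theorem \ref{T3}. Section 9 collects remarks and states what remains open.

\section{Weierstrass series and dyadic martingales}

Write $Ug(x)=g(bx)$, and let $\langle g\rangle_Q$ be the average of $g$ over $Q$. We use the following standard facts about an almost periodic function $g$. The averages $\langle g\rangle_Q$ tend to $\M g$ as the side of the cube $Q$ tends to infinity, uniformly in its position. The coefficients $\hat g(\xi)=\M(ge^{-i\xi\cdot x})$ satisfy Bessel's inequality and determine $g$.

For $k\ge0$ let $\F_k$ be the partition of $\R^d$ into half-open dyadic cubes of side $2^{-\lfloor k\log_2b\rfloor}$. This side lies in $[b^{-k},2b^{-k})$. Let $E_k$ be the operator of averaging over these cubes. A \emph{chain} is a decreasing sequence $Q_k\in\F_k$, and its \emph{endpoint} is the point common to the closures. Every point is the endpoint of a chain.

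\begin{lem}\label{mass}
Let $t_j=jT+O(1)$, $j\ge j_0$, be increasing integers, and let $Q\in\F_{t_{j_0}}$ and $0<\beta\le1$. Suppose that a unit mass is distributed successively among the cubes $Q'\in\F_{t_j}$ contained in $Q$, with $\mu(Q')\le C\beta^{-j}|Q'|$. Then the endpoints of the chains of cubes of positive mass form a set of dimension at least $s=d-\log(1/\beta)/(T\log b)$.
\end{lem}

\begin{proof}
The masses define a probability measure on chains. Take its image under the endpoint map. A ball of radius $b^{-t_j}$ meets the closures of boundedly many cubes of $\F_{t_j}$, so it has measure at most $Cb^{-st_j}$. Apply the mass distribution principle.
\end{proof}

In the rest of this section $f$ is given by \eqref{Wn}, where
$$
\|\phi_n\|_\infty+\|\nabla\phi_n\|_\infty\le\gamma_n,\qquad
|\nabla\phi_n(x)-\nabla\phi_n(y)|\le\gamma_n\,\omega(|x-y|),
$$
the sequence $(\gamma_n)$ is bounded, and $\omega$ is a Dini modulus. This covers Theorems \ref{T1} and \ref{T3}. Put
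$$
S_k=\sum_{n<k}U^n\nabla\phi_n,\qquad Y_k=\sum_{n=0}^\infty E_kU^n\nabla\phi_n .
$$
By the divergence theorem, $\|E_kU^n\nabla\phi_n\|_\infty\le C\gamma_nb^{k-n}$. Hence $(Y_k)$ is a well defined martingale. Its value on $Q\in\F_k$ is
\begin{equation}\label{bdry}
Y_Q=\frac1{|Q|}\int_{\partial Q}f\,\mathbf n,
\end{equation}
where $\mathbf n$ is the outer normal. The numbers
$\epsilon_k=\sup_{n\ge k}\gamma_n+\sum_{n<k}\gamma_n\omega(b^{n-k})$
are bounded by the Dini condition, and they tend to $0$ if $\gamma_n\to0$.

\begin{prop}\label{approx}
If $b^{-k-1}<|h|\le b^{-k}$, $Q\in\F_k$ and $x\in\overline Q$, then
\begin{equation}\label{taylor}
|f(x+h)-f(x)-h\cdot S_k(x)|\le C\epsilon_k|h|,\qquad |Y_Q-S_k(x)|\le C\epsilon_k .
\end{equation}
Consequently $f\in\Lambda_*$, the increments of $(Y_k)$ are uniformly bounded, and for every chain $(Q_k)$ with endpoint $x$,
\begin{equation}\label{lip}
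\Lip f(x)=\limsup_k|Y_{Q_k}|+O(1),\qquad \Lip_ef(x)=\limsup_k|e\cdot Y_{Q_k}|+O(1),
\end{equation}
with errors bounded independently of the chain. If $\gamma_n\to0$, then $f\in\lambda_*$, and $f$ is differentiable at $x$ whenever $Y_{Q_k}$ converges.
\end{prop}

\begin{proof}
On a set of diameter $O(b^{-k})$ the oscillation of $S_k$ is at most $C\sum_{n<k}\gamma_n\omega(b^{n-k})$. The terms with $n\ge k$ contribute at most $C\epsilon_kb^{-k}$ to $f$, and at most $C\epsilon_k$ to $Y_k$. This gives \eqref{taylor}, from which the other assertions follow at once.
\end{proof}

\section{The covariance matrix}

In this section $\phi_n=\phi$ is as in Theorem \ref{T1}. The gradient $\nabla\phi$ is almost periodic, being a uniform limit of difference quotients.

\begin{lem}\label{cov}
The limit $\Sigma$ exists, and uniformly in $k$ and $x$,
\begin{equation}\label{covT}
\lim_{T\to\infty}\frac1T\,E_k\big[(Y_{k+T}-Y_k)(Y_{k+T}-Y_k)^T\big](x)=\Sigma .
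\end{equation}
\end{lem}

\begin{proof}
Fix a unit vector $e$ and an integer $M\ge1$. Put $s_M^2=\M|e\cdot S_M|^2$ and $\|g\|_Q^2=\langle g^2\rangle_Q$. By \eqref{taylor}, $Y_{n+M}-Y_n=U^nS_M+O(1)$, with an error independent of $M$ and $n$. If $Q\in\F_k$, the cube $b^nQ$ has side at least $b^{n-k}$. Hence
$$
\big|\,\|e\cdot(Y_{n+M}-Y_n)\|_Q-s_M\big|\le C
$$
as soon as $n-k$ exceeds a number depending on $M$ but not on $Q$. Cut $[k,k+T)$ into blocks of length $M$ and a shorter remainder. The corresponding increments are orthogonal on $Q$, and each is $O(M)$. Therefore
$$
\limsup_{T\to\infty}\ \sup_{k,\,Q\in\F_k}\Big|\,T^{-1/2}\|e\cdot(Y_{k+T}-Y_k)\|_Q-M^{-1/2}s_M\Big|\le CM^{-1/2}.
$$
So $M^{-1/2}s_M$ is a Cauchy sequence, and $T^{-1/2}\|e\cdot(Y_{k+T}-Y_k)\|_Q$ converges uniformly to its limit. Polarization completes the proof.
\end{proof}

\begin{lem}\label{ker}
If $\Sigma e=0$, then $\partial_ef$ exists everywhere and is bounded and uniformly continuous, and $e\cdot Y_k$ is uniformly bounded.
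\end{lem}

\begin{proof}
Let $g=\partial_e\phi$ and $\xi\ne0$. We have $|\hat g(\xi)|\le\min\{|\xi|\,\|\phi\|_\infty,\ \omega(\pi/|\xi|)\}$, so the series $p(\xi)=\sum_{n\in\Z}\hat g(b^n\xi)$ converges absolutely. Bessel's inequality at the frequencies $b^k\xi$ gives
$$
\M|e\cdot S_M|^2\ge\sum_{k=0}^{M-1}\Big|\sum_{n=0}^{M-1}\hat g(b^{k-n}\xi)\Big|^2=M\big(|p(\xi)|^2+o(1)\big).
$$
Hence $p(\xi)=0$, that is,
\begin{equation}\label{cob}
i(e\cdot\xi)\hat f(\xi)=\sum_{n\ge0}\hat g(b^{-n}\xi)=-\sum_{n\ge1}\hat g(b^n\xi).
\end{equation}
For $h\in\R^d$ define
$$
w_h(x)=-\sum_{n\ge1}\big[g(b^{-n}(x+h))-g(b^{-n}x)\big].
$$
This function is almost periodic, and $\|w_h\|_\infty\le\sum_{n\ge1}\omega(b^{-n}|h|)$, which tends to $0$ with $h$.

Let $\rho_\varepsilon$ be a standard mollifier and $u_\varepsilon=\partial_e(f*\rho_\varepsilon)$. By \eqref{cob}, the almost periodic functions $u_\varepsilon(\cdot+h)-u_\varepsilon$ and $w_h*\rho_\varepsilon$ have the same Fourier coefficients, so they are equal. Thus the $u_\varepsilon$ have a common modulus of continuity. They are also uniformly bounded, because their average on each segment $[x,x+e]$ is at most $2\|f\|_\infty$ in absolute value. A subsequence converges locally uniformly as $\varepsilon\to0$, and its limit is $\partial_ef$. The last assertion follows from \eqref{taylor} with $h=b^{-k}e$.
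\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $V\ne\{0\}$ be a Euclidean space with open unit ball $B$, and let $\Sigma$ be positive definite on $V$. Put $\mathcal L=\frac12\operatorname{tr}(\Sigma\nabla^2)$, and let $\lambda$ be the first Dirichlet eigenvalue of $-\mathcal L$ in $B$.

\begin{prop}\label{small}
Let $(Y_k)$ be a $V$-valued martingale for $(\F_k)$ with uniformly bounded increments, satisfying \eqref{covT}. Fix $0<\lambda_-<\lambda<\lambda_+$ and a cube $Q\in\F_{k_0}$. For all large $R$:
\begin{enumerate}
\item The set $\{x:\limsup_k|Y_k(x)|<R\}$ has dimension at most $d-\lambda_-/(R^2\log b)$.
\item The endpoints of the chains through $Q$ with $\limsup_k|Y_{Q_k}|\le R+C$ form a set of dimension at least $d-\lambda_+/(R^2\log b)$. Here $C$ does not depend on $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u\in C_c^3(V)$ and $\varepsilon>0$. Choose first $T$ and then $R$ large. Taylor's formula, whose remainder is $O(T^3R^{-3})$, and \eqref{covT} give
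\begin{equation}\label{ito}
\big|E_ku(Y_{k+T}/R)-u(Y_k/R)-TR^{-2}\mathcal Lu(Y_k/R)\big|\le\varepsilon TR^{-2}\qquad(k\ge0).
\end{equation}

For part 1, take $u\ge0$ that agrees near $\overline B$ with the positive eigenfunction of a slightly larger ball, whose eigenvalue still exceeds $\lambda_-$. Since $u$ is bounded below on $\overline B$, \eqref{ito} gives
$$
E_ku(Y_{k+T}/R)\le(1-\lambda_-TR^{-2})\,u(Y_k/R)\qquad\text{where }|Y_k|\le R .
$$
Fix any $k$ and $Q'\in\F_k$. Let $F_j$ be the subset of $Q'$ on which $|Y_{k+iT}|\le R$ for $0\le i\le j$. Applying the inequality repeatedly to $\int_{F_j}u(Y_{k+jT}/R)$, we get $|F_j|\le Ce^{-\lambda_-jT/R^2}$. The set $F_j$ is a union of cubes of $\F_{k+jT}$, so $\bigcap_jF_j$ obeys the stated bound. The set in part 1 is covered by countably many such intersections.

For part 2, let $v$ be the positive eigenfunction of $B$ with $\max v=1$. It is smooth on $\overline B$, and $\nabla v\ne0$ on $\partial B$ by Hopf's lemma. Fix $\lambda<\lambda'<\lambda_+$ and $0<\eta<(\lambda'-\lambda)/\lambda$, and put $u=v+\eta v^2$. Then
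$$
\mathcal Lu+\lambda'u\ge(\lambda'-\lambda-\eta\lambda)\,v+\eta\,\nabla v\cdot\Sigma\nabla v>0\qquad\text{on }\overline B .
$$
Since $u$ has nonzero normal derivative on $\partial B$, it extends to a function in $C_c^3(V)$ that is nonpositive outside $B$. Let $u_+=\max(u,0)$ and $\beta=1-\lambda'TR^{-2}$. By \eqref{ito},
\begin{equation}\label{sub}
E_ku_+(Y_{k+T}/R)\ge\beta\,u(Y_k/R)\qquad\text{where }|Y_k|<R .
\end{equation}

Take $R>|Y_Q|$ and give $Q$ unit mass. Divide the mass of each cube of $\F_{k_0+jT}$ among its subcubes $Q'\in\F_{k_0+(j+1)T}$ in proportion to $u_+(Y_{Q'}/R)$. Cubes of positive mass satisfy $|Y_{Q'}|<R$. By \eqref{sub} and induction,
$$
\mu(Q')\le\beta^{-j}\,\frac{|Q'|\,u_+(Y_{Q'}/R)}{|Q|\,u(Y_Q/R)}\qquad(Q'\in\F_{k_0+jT}).
$$
At intermediate generations the martingale moves by $O(T)$. Since $\log(1/\beta)\le\lambda_+TR^{-2}$ for large $R$, Lemma \ref{mass} gives the result.
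\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We know that $f\in\Lambda_*$ and that $\Sigma$ exists. Lemma \ref{ker} gives the first halves of parts 1 and 2, and in particular settles the case $\Sigma=0$. Assume $\Sigma\ne0$.

Suppose that $f$ is differentiable at $x$, and let $Q_k\in\F_k$ contain $x$. For fixed $T$, \eqref{bdry} shows that $Y_k$ and $Y_{k+T}$ tend to $\nabla f(x)$ uniformly on $Q_k$ as $k\to\infty$. For large $T$ this contradicts \eqref{covT}, which proves part 1.

If $\Sigma e\ne0$, apply Proposition \ref{small} to the scalar martingale $e\cdot Y_k$. By \eqref{lip}, each set $\{\Lip_ef\le R\}$ has dimension less than $d$, hence measure zero. This proves part 2.

Finally, let $P$ be the orthogonal projection onto the range $V$ of $\Sigma$. By Lemma \ref{ker}, $Y_k-PY_k$ is uniformly bounded. So \eqref{lip} holds with $PY_{Q_k}$ in place of $Y_{Q_k}$. Apply Proposition \ref{small} to $PY_k$ and to a cube of some $\F_{k_0}$ whose closure lies in $Q$. Changing $R$ by a constant does not affect the asymptotics, and part 3 follows. Letting $R\to\infty$ gives $\Dim(\D(f)\cap Q)=d$.
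\end{proof}

\section{Proof of Theorem \ref{T2}}

The idea is to make the coefficients of $f$ grow for as long as its slopes stay bounded. Here $d=1$ and $b=4$, so $\F_k$ consists of the $4$-adic intervals of length $4^{-k}$. Let $s(x)=\sin2\pi x$ and $H(x)=\pi^{-1}\sin^2\pi x$, so that $H'=s$. We shall take
$$
\phi=\sum_{k\ge0}4^{-k}c_k\,U^kH,
$$
where $c_0=1$, and each $c_k:\R\to[0,1]$ is $1$-periodic and constant on the intervals of $\F_k$. Since $H$ and $s$ vanish at the integers, the $k$th term is $C^1$ with derivative $c_kU^ks$. The function $f=f_{4,\phi}$ is
$$
f=\sum_{m\ge0}4^{-m}C_m\,U^mH,\qquad C_m=\sum_{k\le m}U^{m-k}c_k\ge1,
$$
and $C_m$ is constant on the intervals of $\F_m$.

\begin{lem}\label{slow}
Suppose that $|f(y)-f(x)|\le K|y-x|$ for all $y$. Then for every $m$,
$$
C_m(x)\le40K,\qquad \Big|\sum_{l<m}C_l(x)\,s(4^lx)\Big|\le85K .
$$
\end{lem}

\begin{proof}
Let $I\in\F_m$ contain $x$. For the first bound we may assume that $C_m(x)\ge C_l(x)$ for all $l<m$. Consider the value of $f$ at the midpoint of $I$ minus the mean of its values at the two ends. This is at most $2K4^{-m}$. The terms with $l>m$ vanish at these three points, and the $m$th term contributes $4^{-m}C_m(x)/\pi$. A term with $l<m$ has second derivative at most $2\pi4^lC_m(x)$ in absolute value on $I$, so it contributes at most $\frac\pi44^{l-2m}C_m(x)$ in absolute value. Hence $(\frac1\pi-\frac\pi{12})C_m(x)\le2K$, and $\frac1\pi-\frac\pi{12}>\frac1{20}$.

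The average of $\sum_{l<m}C_lU^ls$ over $I$ is the slope of $f$ across $I$, which is at most $K$ in absolute value. The oscillation of this sum on $I$ is at most $\frac{2\pi}3\cdot40K<84K$.
\end{proof}

Put $\delta_k=\omega(16^{-k})$. This sequence is nonincreasing and $\sum\delta_k=\infty$. We define integers $1=N_1<N_2<\cdots$ and the functions $c_k$ with $N_K\le k<N_{K+1}$ by induction on $K$. Write $N=N_K$, and for $k\ge N$ let
$$
B_k=\sum_{l<N}U^{k-l}c_l,\qquad Z_k=\sum_{l=N}^{k-1}B_l\,U^ls .
$$
Then $UB_k=B_{k+1}$ and $1\le B_k\le N$. Set $\chi_k(x)=1$ if, for each $j$ with $N\le j\le k$, the interval of $\F_j$ containing $x$ has a point where $|Z_j|\le170K$. Otherwise set $\chi_k(x)=0$. With $\eta>0$ and $N_{K+1}$ still to be chosen, define
$$
c_k=\eta\,\delta_k\chi_kB_k\quad(N\le k<N_{K+1}),\qquad g_K=\sum_{k=N}^{N_{K+1}-1}c_kU^ks .
$$

We first estimate the modulus of continuity of $g_K$. The oscillation of $Z_k$ on an interval of $\F_k$ is at most $3N$. So where $\chi_k=1$, both $|Z_k|$ and $|Z_{k+1}|$ are at most $A=170K+4N$. Since $\delta_k\chi_k$ is nonincreasing in $k$, Abel summation gives
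$$
\Big|\sum_{k=p}^qc_kU^ks\Big|=\eta\Big|\sum_{k=p}^q\delta_k\chi_k(Z_{k+1}-Z_k)\Big|\le2A\eta\,\delta_p\qquad(N\le p\le q<N_{K+1}).
$$
Given $t=|x-y|>0$, let $p\ge0$ be the least integer with $16^{-p}\le t$. The terms with $k\ge p$ contribute at most $4A\eta\,\omega(t)$ to $|g_K(x)-g_K(y)|$. For $k<p$, the function $c_kU^ks$ is Lipschitz with constant $2\pi N\eta\,4^k\delta_k$, and concavity gives $\delta_kt\le16^{-k}\omega(t)$. Altogether,
$$
|g_K(x)-g_K(y)|\le(4A+9N)\,\eta\,\omega(|x-y|),
$$
whatever the value of $N_{K+1}$. Choose $\eta$ so small that $(4A+9N)\eta\le2^{-K}$ and $\eta\delta_0N\le1$. Then choose $N_{K+1}$ so large that the increasing sequence
$$
a_m=1+\eta\sum_{k=N}^m\delta_k
$$
exceeds $40K$ at $m=N_{K+1}-1$. This completes the construction.

Each $g_K$ is periodic and vanishes at $0$, so $\sum g_K$ converges uniformly. Thus $\phi$ is $C^1$, and $\phi'=s+\sum g_K$ has modulus of continuity $O(\omega)$.

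Suppose that $x\in\D(f)$. As $f$ is bounded, the hypothesis of Lemma \ref{slow} holds for some integer $K\ge1$. In the notation of stage $K$, for $N\le m<N_{K+1}$,
$$
C_m(x)=B_m(x)\Big(1+\eta\sum_{k=N}^m\delta_k\,\chi_k(4^{m-k}x)\Big).
$$
We claim that $C_m(x)=a_mB_m(x)$ throughout this range. Assume that this holds for the indices $l$ with $N\le l<m$. Let $N\le j\le k\le m$ and $n=m-k$. Then
$$
Z_j(4^nx)=\sum_{l=N+n}^{j+n-1}B_l(x)s(4^lx)=\sum_{l=N+n}^{j+n-1}a_l^{-1}\,C_l(x)s(4^lx).
$$
The numbers $a_l^{-1}\le1$ decrease, so Lemma \ref{slow} and Abel summation give $|Z_j(4^nx)|\le170K$. Hence $\chi_k(4^{m-k}x)=1$ for $N\le k\le m$, which proves the claim.

Taking $m=N_{K+1}-1$ we obtain $C_m(x)>40K$, contrary to Lemma \ref{slow}. Therefore $\D(f)=\emptyset$, and a small multiple of $\phi$ satisfies all the requirements. \qed

\section{A decomposition of almost periodic gradients}

Fix a real radial function $\theta\in C_c^\infty(\R^d\setminus\{0\})$ with $\sum_{j\in\Z}\theta(b^{-j}\xi)=1$ for $\xi\ne0$. Let $\Delta_j$ be the Fourier multiplier with symbol $\theta(b^{-j}\xi)$, so that $\Delta_jU=U\Delta_{j-1}$.

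Let $\G$ be the space of real almost periodic functions $g$ of mean zero such that $\|\Delta_jg\|_\infty\le C\rho_0^{|j|}$ for all $j\in\Z$, with $C$ and $\rho_0<1$ depending on $g$. For such functions $g=\sum_j\Delta_jg$ uniformly. If $\phi$ is almost periodic with $\alpha$-H\"older gradient, then $\|\Delta_j\nabla\phi\|_\infty\le C\min(b^j,b^{-\alpha j})$. So the partial derivatives of $\phi$ lie in $\G$.

\begin{lem}\label{decay}
For $g\in\G$ there are $C$ and $\rho<1$ such that, for $k\ge0$ and $n\in\Z$,
$$
\|U^ng-E_kU^ng\|_\infty\le C\rho^{k-n}\quad(n\le k),\qquad \|E_kU^ng\|_\infty\le C\rho^{n-k}\quad(n\ge k).
$$
In particular $\|(E_{k+1}-E_k)U^ng\|_\infty\le C\rho^{|n-k|}$.
\end{lem}

\begin{proof}
The function $v=\Delta_jU^ng$ has norm at most $C\rho_0^{|j-n|}$, and its spectrum lies where $|\xi|$ is comparable to $b^j$. Hence $\|\nabla v\|_\infty\le Cb^j\|v\|_\infty$, and $v$ is the divergence of a field of norm at most $Cb^{-j}\|v\|_\infty$. It follows that
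$$
\|v-E_kv\|_\infty\le C\min(1,b^{j-k})\|v\|_\infty,\qquad \|E_kv\|_\infty\le C\min(1,b^{k-j})\|v\|_\infty .
$$
Sum over $j$, taking $\max(\rho_0,1/b)<\rho<1$.
\end{proof}

Let $\OO$ be the ring of Laurent series $p=\sum_{n\in\Z}p_nz^n$ with real, exponentially decaying coefficients. It acts on $\G$ by $p\cdot g=\sum p_nU^ng$. A nonzero $p\in\OO$ is holomorphic near the unit circle. It is therefore a unit of $\OO$ times a real polynomial whose zeros all lie on the circle. Taking greatest common divisors in $\R[z]$, we see that every nonzero ideal of $\OO$ is generated by such a polynomial.

Let $\Psi\subset\G$ consist of the functions $\sqrt2\cos(\xi\cdot x)$ and $\sqrt2\sin(\xi\cdot x)$, where $1\le|\xi|<b$ and the first nonzero coordinate of $\xi$ is positive. The functions $U^n\psi$, with $n\in\Z$ and $\psi\in\Psi$, are orthonormal with respect to $\M$. Define
$$
\Lambda_\psi g=\sum_{n\in\Z}\M(g\,U^n\psi)\,z^n .
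$$
The maps $\Lambda_\psi:\G\to\OO$ are $\OO$-linear, and they vanish simultaneously only at $g=0$.

\begin{lem}\label{div}
Let $q$ be a real polynomial whose zeros all lie on the unit circle. If $g\in\G$ and $q$ divides $\Lambda_\psi g$ for every $\psi\in\Psi$, then $g=q\cdot v$ for some $v\in\G$.
\end{lem}

\begin{proof}
Allow complex values for the moment. Suppose that $|\zeta|=1$ and $\Lambda_\psi g(\zeta)=0$ for all $\psi$. For each $j$, the series $\sum_{n\in\Z}\zeta^{-n}\Delta_jU^ng$ converges uniformly. Its coefficient against $U^l\psi$ is a multiple of $\Lambda_\psi g(\zeta)$, so its sum is zero. We may thus define
$$
v_j=-\sum_{n\ge0}\zeta^{-n-1}\Delta_jU^ng=\sum_{n<0}\zeta^{-n-1}\Delta_jU^ng .
$$
The first expression for $j\le0$ and the second for $j>0$ give $\|v_j\|_\infty\le C\rho_0^{|j|}$. Hence $v=\sum v_j\in\G+i\G$. Moreover $Uv_{j-1}-\zeta v_j=\Delta_jg$, so $(U-\zeta)v=g$ and $\Lambda_\psi v=\Lambda_\psi g/(z-\zeta)$.

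Repeat this for each zero of $q$, with multiplicity. The final $v$ is real, because every $\Lambda_\psi v=\Lambda_\psi g/q$ has real coefficients.
\end{proof}

\begin{lem}\label{finite}
Given $g_1,\dots,g_r\in\G$, there are $\psi_1,\dots,\psi_m\in\Psi$ and $h_1,\dots,h_m\in\G$ such that $\Lambda_{\psi_l}h_i=\delta_{il}$ and $g_j=\sum_i(\Lambda_{\psi_i}g_j)\cdot h_i$ for every $j$.
\end{lem}

\begin{proof}
Call a map $P:\G\to\G$ \emph{elementary} if $Pg=\sum_{\psi\in F}(\Lambda_\psi g)\cdot h_\psi$ for a finite set $F\subset\Psi$ and fixed $h_\psi\in\G$. Sums, differences and compositions of elementary maps are elementary.

Every $g\ne0$ is fixed by an elementary map. Indeed, the ideal generated by all the $\Lambda_\psi g$ has a polynomial generator $q$ as above, which is a finite combination $q=\sum p_\psi\Lambda_\psi g$. Write $g=q\cdot v$ by Lemma \ref{div}, and take $h_\psi=p_\psi\cdot v$.

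If $P$ fixes $g_1,\dots,g_{r-1}$ and $P'$ fixes $g_r-Pg_r$, then $P+P'-P'P$ fixes $g_1,\dots,g_r$. By induction, some elementary $P$ fixes all the $g_j$.

With $F$ and $h_\psi$ the data of this map, let $\Pi g=\sum_{\psi\in F}(\Lambda_\psi g)\cdot\psi$. The map $\Pi+(1-\Pi)P$ also fixes the $g_j$, and it is elementary with functions $\psi+(1-\Pi)h_\psi$. These have the required biorthogonality, since $\Lambda_\psi(1-\Pi)=0$ for $\psi\in F$.
\end{proof}

\begin{prop}\label{split}
Under the hypotheses of Theorem \ref{T3}, there are $\xi_i\in\R^d$, $\psi_i\in\Psi$, $h_i\in\G$ and bounded real sequences $(a^i_n)_{n\in\Z}$, for $1\le i\le m$, such that
\begin{equation}\label{biorth}
\M(U^kh_i\;U^n\psi_l)=\delta_{il}\delta_{kn}
\end{equation}
and
$$
Y_k=\sum_{i=1}^m\xi_i\,Y^i_k,\qquad Y_k^i=\sum_{n\in\Z}a^i_n\,E_kU^nh_i .
$$
The sequences decay exponentially as $n\to-\infty$. If $\phi_n\to0$, they also tend to $0$ as $n\to+\infty$.
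\end{prop}

\begin{proof}
Write $\phi_n=\sum_\ell\alpha_{n,\ell}\,\phi^\ell$ in a basis of the given space. Apply Lemma \ref{finite} to all the partial derivatives of the $\phi^\ell$. This gives \eqref{biorth}.

Let $\xi_i$ be the frequency of $\psi_i$. Each vector $\M(\nabla\phi^\ell\,U^n\psi_i)=-\M(\phi^\ell\,\nabla(U^n\psi_i))$ is a real multiple of $\xi_i$. Hence $\Lambda_{\psi_i}\nabla\phi^\ell=\xi_i\,p^{i,\ell}$ with $p^{i,\ell}\in\OO$, and
$$
\nabla\phi^\ell=\sum_i\xi_i\;p^{i,\ell}\cdot h_i .
$$
Substitute this into the definition of $Y_k$, and put $a_n^i=\sum_\ell\sum_{j\ge0}\alpha_{j,\ell}\,p^{i,\ell}_{n-j}$. Lemma \ref{decay} shows that the rearranged series converge absolutely.
\end{proof}

\section{A balancing lemma}

The weights in the next lemma are known in advance, while the vectors $z_j$ arrive one at a time. Superscripts denote coordinates.

\begin{lem}\label{balance}
Let $m\ge1$, $0<\eta<1$, and $w_j\in[0,1]^m$ for $j\ge0$. There is a rule producing $\nu_j\in\R^m$ from $z_0,\dots,z_{j-1}$ with the following property. If $z_j\in[-1,1]^m$ and $\nu_j\cdot z_j\le\eta\|\nu_j\|_1$ for all $j$, then
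$$
\Big|\sum_{j\in I}w^i_jz^i_j\Big|\le4m^2\eta\sum_{j\in I}w^i_j+C(m,\eta)
$$
for every $i$ and every finite interval $I$ of indices.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. Cut the indices into consecutive segments. A segment $J$ ends as soon as one of the sums $M^i=\sum_{j\in J}w^i_j$ reaches $m\eta^{-3}$. Choose one such $i$ and call it the \emph{leader} of $J$. If the last segment never ends, put $\nu_j=0$ on it. In every case $M^i\le m\eta^{-3}+1$.

In a finite segment $J$, call $j$ \emph{exceptional} if $w^i_j>\eta^2M^i$ for some $i$, and \emph{regular} otherwise. There are at most $m\eta^{-2}$ exceptional indices in $J$.

Put $\hat w^i_j=w^i_j/M^i$, with $0/0=0$. For a regular $j\in J$, let $y^i$ be the sum of $\hat w^i_lz^i_l$ over the earlier regular $l\in J$, and set $\nu^i_j=y^i\hat w^i_j$. Step $j$ increases $|y|^2$ by at most $2\eta|y|\,\|\hat w_j\|_1+\eta^2\|\hat w_j\|_1$. Also $\sum_{j\in J}\|\hat w_j\|_1\le m$. So the largest value $y_*$ reached by $|y|$ satisfies $y_*^2\le2m\eta y_*+m\eta^2$, whence $y_*\le3m\eta$. Thus the regular indices of $J$ contribute at most $3m\eta M^i$ to coordinate $i$, in absolute value.

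If $l$ is the leader of $J$, the exceptional indices of $J$ contribute at most $m\eta^{-2}\le\eta M^l$ to coordinate $l$. To handle their other coordinates, list in order the exceptional indices of all the segments with leader $l$, padding with zero weights if the list is finite. On this subsequence use the rule for the $m-1$ coordinates different from $l$, with $\nu_j^l=0$.

An interval $I$ consists of whole segments and at most two pieces of segments. The pieces contribute at most $2(m\eta^{-3}+1)$. The whole segments meet each of the $m$ subsequences in an interval of that subsequence. They therefore contribute at most
$$
\big(3m+1+4(m-1)^2\big)\,\eta\sum_{j\in I}w_j^i+m\,C(m-1,\eta).
$$
Since $3m+1+4(m-1)^2\le4m^2$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{T3}}

By Propositions \ref{approx} and \ref{split}, it suffices to find chains along which all the scalar martingales $Y^i_k$ are bounded (for part 1) or convergent (for part 2), and whose endpoints form a subset of $Q$ of dimension as close to $d$ as we wish.

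Take $\rho$ in Lemma \ref{decay} valid for all the $h_i$ and $\psi_i$. Put $r=\sqrt\rho$ and
$$
A^i_n=\sum_{k\in\Z}|a^i_k|\,r^{|n-k|}.
$$
Then $|Y^i_{n+1}-Y^i_n|\le C_0A^i_n$ for some $C_0\ge1$. The $A_n^i$ are bounded, and in part 2 they tend to $0$.

\begin{lem}\label{corr}
There are numbers $\varepsilon_L\to0$ such that, if $Q'\in\F_s$ and $s+L\le n\le t-L$, then
$$
\big|\langle(Y^i_t-Y^i_s)\,U^n\psi_l\rangle_{Q'}-\delta_{il}\,a^i_n\big|\le\varepsilon_LA^i_n .
$$
\end{lem}

\begin{proof}
The average equals $\sum_ka^i_kc_k$, where $c_k=\langle[(E_t-E_s)U^kh_i]\;U^n\psi_l\rangle_{Q'}$. Orthogonality of martingale differences and Lemma \ref{decay} give
$$
|c_k|\le C\sum_j\rho^{|j-k|}\rho^{|j-n|}\le C(1+|n-k|)\,\rho^{|n-k|}.
$$
Now fix $k-n$ and let $L\to\infty$. By Lemma \ref{decay}, the difference between $(E_t-E_s)U^kh_i$ and $U^kh_i$ tends to $0$ uniformly. The cube $b^nQ'$ has side at least $b^L$. So \eqref{biorth} gives $c_k\to\delta_{il}\delta_{kn}$, uniformly in $s,t,n$ and $Q'$. Together these two facts show that $\sup_kr^{-|n-k|}|c_k-\delta_{il}\delta_{kn}|\to0$ uniformly.
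\end{proof}

\paragraph{The blocks.}
Let $C_1=2/(1-r)$. Take any $L$ so large that $m\varepsilon_L\le1/(4C_1)$, and put $T=2L(m+1)$. Divide each period $[jT,(j+1)T)$ into $m+1$ windows of length $2L$. For each $i$, at most one window carries more than half of the sum of $|a^i_n|$ over the period. So some window $[t_j-L,t_j+L)$ carries at most half for every $i$. Let $G$ be the set of integers outside these chosen windows, and let
$$
I_j=[t_j,t_{j+1}),\qquad w^i_j=\sum_{n\in I_j}A^i_n,\qquad X^i_j=Y^i_{t_{j+1}}-Y^i_{t_j}.
$$
Each $I_j$ has length at most $2T$, and $|X^i_j|\le C_0w^i_j$.

Fix $j_0$ so large that some cube of $\F_{t_{j_0}}$ has its closure in $Q$, and start from this cube. Let $\kappa>0$ be an upper bound for all $A^i_n$ with $n\ge t_{j_0}$. For a finite interval $I\subset[t_{j_0},\infty)$, summing geometric series gives $\sum_IA^i_n\le C_1\big(\sum_I|a^i_n|+\kappa\big)$. By the choice of the windows,
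\begin{equation}\label{half}
\sum_{n\in I\cap G}|a^i_n|\ge\frac12\sum_{n\in I}|a^i_n|-T\kappa\ge\frac1{2C_1}\sum_{n\in I}A^i_n-2T\kappa .
\end{equation}

\paragraph{The selection of cubes.}
Put $\tau=1/(6mT)$ and $\eta=\tau/(32m^2C_0C_1)$. Suppose that a cube $Q'\in\F_{t_j}$ has been selected. Let $\sigma^i_j=-1$ if $Y^i_{t_j}\ge Y^i_{t_{j_0}}$ on $Q'$, and $\sigma^i_j=1$ otherwise. On $Q'$ consider the function
$$
W=1+\tau\sum_{l=1}^m\ \sum_{n\in I_j\cap G}\sigma^l_j\,\sgn(a^l_n)\,(E_{t_{j+1}}-E_{t_j})U^n\psi_l .
$$
The double sum has at most $2mT$ terms, each bounded by $2\sqrt2$. Hence $0\le W\le2$, and clearly $\langle W\rangle_{Q'}=1$. Let $u^i_j=\langle X^i_jW\rangle_{Q'}$. Since $\langle X^i_j\rangle_{Q'}=0$, Lemma \ref{corr} gives
\begin{equation}\label{drift}
\sigma^i_ju^i_j\ge\tau\Big(\sum_{n\in I_j\cap G}|a^i_n|-\frac{w^i_j}{4C_1}\Big).
\end{equation}
Thus the density $W$ pushes each coordinate back towards its initial value.

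Put $z^i_j=(X^i_j-u^i_j)/(2C_0w^i_j)$, with $0/0=0$. The vector $z_j$ is constant on each cube of $\F_{t_{j+1}}$ in $Q'$, lies in $[-1,1]^m$, and has mean zero for the probability measure $W\,dx/|Q'|$.

Apply Lemma \ref{balance} to the weights $w_j/(2T\kappa)$, $j\ge j_0$, which do not depend on the cubes. From the values of $z$ along the ancestors of $Q'$ it produces a vector $\nu_j$. We select the cubes of $\F_{t_{j+1}}$ in $Q'$ on which
$$
\nu_j\cdot z_j\le\eta\|\nu_j\|_1 .
$$
A random variable of mean zero with values in $[-1,1]$ is at most $\eta$ with probability at least $\eta/(1+\eta)\ge\eta/2$. As $W\le2$, the selected cubes fill at least a fraction $\eta/4$ of $Q'$.

Divide the mass of each selected cube equally among its selected subcubes. By Lemma \ref{mass}, the endpoints of the selected chains form a set of dimension at least
\begin{equation}\label{dimT}
d-\frac{\log(4/\eta)}{T\log b}.
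\end{equation}
Since $\eta$ is a fixed multiple of $1/T$, this tends to $d$ as $L\to\infty$.

\paragraph{Boundedness.}
Follow a selected chain and fix $i$. Below, $C_T$ denotes constants independent of $\kappa$, of $j_0$ and of the chain. Let $J$ be an interval of indices on which $\sigma^i_j$ has a constant value $\sigma$. By \eqref{half} and \eqref{drift},
$$
\sigma\sum_{j\in J}u^i_j\ge\frac{\tau}{4C_1}\sum_{j\in J}w^i_j-\kappa .
$$
By Lemma \ref{balance} and the choice of $\eta$,
$$
\Big|\sum_{j\in J}(X^i_j-u^i_j)\Big|\le\frac{\tau}{4C_1}\sum_{j\in J}w^i_j+C_T\kappa .
$$
Consequently $\sigma\sum_{j\in J}X^i_j\ge-C_T\kappa$.

In other words, while $Y^i_{t_j}-Y^i_{t_{j_0}}$ stays on one side of zero, it cannot move away from zero by more than $C_T\kappa$. Within a single block the martingale moves by at most $2C_0T\kappa$. It follows that along the chain
\begin{equation}\label{osc}
|Y^i_k-Y^i_{t_{j_0}}|\le C_T\kappa\qquad(k\ge t_{j_0},\ 1\le i\le m).
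\end{equation}
This proves part 1.

\paragraph{Convergence.}
If $\phi_n\to0$, choose $j_0<j_1<j_2<\cdots$ so that $A^i_n\le2^{-l}$ for all $i$, all $l\ge1$ and $n\ge t_{j_l}$. At each index $j_l$ restart the selection from the cubes already selected, with $j_l$ in place of $j_0$ and $\kappa=2^{-l}$. The selected fraction is always at least $\eta/4$, so \eqref{dimT} still holds. By \eqref{osc}, each $Y^i_k$ varies by at most $C_T2^{-l}$ between generations $t_{j_l}$ and $t_{j_{l+1}}$. Hence it converges along every selected chain, and part 2 follows. \qed

\section{Remarks and questions}

\begin{enumerate}
\item Condition $\mathcal H$ implies that $\Sigma$ is invertible, by an argument of Heurteaux \cite{He}. Suppose that $\Sigma e=0$, so that $\partial_ef$ exists. Differentiating $f(x)=\phi(x)+b^{-1}f(bx)$ at $0$ gives $\partial_e\phi(0)=0$. If $t\mapsto\phi(te)$ has a global maximum at $0$, then so does $t\mapsto f(te)$, and
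$$
0=\lim_{n\to\infty}b^n\big(f(b^{-n}te)-f(0)\big)\le\phi(te)-\phi(0)\le0 .
$$
So $\phi$ is constant on this line. The same holds for a minimum, and $\mathcal H$ fails.

\item For $d\ge2$, almost periodicity cannot simply be dropped from Theorem \ref{T1}. Take $F\in\Lambda_*$ with $\Dim\D(F)=1$, as in Theorem A. Its Littlewood--Paley decomposition $F=\sum_{n\ge0}F_n$ satisfies $\|\nabla^jF_n\|_\infty\le C_jb^{(j-1)n}$. Let $\chi$ be a smooth function supported in $\{1<|x|<b\}$ and equal to $1$ on a cube $Q$. Then $\phi(x)=\sum_nb^n(\chi F_n)(b^{-n}x)$ is bounded together with all its derivatives, and $f_{b,\phi}=F$ on $Q$.

\item Theorem \ref{T2} shows that no modulus outside the Dini class is admissible in Theorem \ref{T1}. Its proof uses the resonances of an integer base. We do not know whether a periodic $\phi$ can behave in this way when $b$ is transcendental.

\item We have not been able to remove the finite-dimensionality assumption from Theorem \ref{T3}. It is needed in Lemma \ref{finite} to reduce to finitely many directions. Does the conclusion hold for every bounded sequence $(\phi_n)$ in $C^{1,\alpha}(\R^d/\Z^d)$? For $d=1$ it does, by Makarov's theorem. We also leave open whether Dini continuity suffices in Theorem \ref{T3} when $d\ge2$.
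\end{enumerate}

\end{document}
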